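\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cinf}{C^{\infty}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\gpd}{\rightrightarrows}
\newcommand{\wt}{\widetilde}
\newcommand{\ddt}{\left.\frac{d}{dt}\right|_0}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\let\phi=\varphi

\begin{document}

\title{{\bf Lifting by rescaling:\\ short proofs of two theorems of
Mackenzie and Xu}
\thanks{2020 {\em Mathematics Subject Classification.} Primary 53D17.
Secondary 22A22, 58H05.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
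\maketitle

\begin{abstract}
We give a short proof of the theorem of Mackenzie and Xu which expresses the
bracket of 1-forms on the Lie algebroid of a Poisson groupoid in terms of
the bracket on the groupoid. Its three equations are limits of a single
identity, the naturality of the bracket under a rescaling. We also give a
direct proof of their characterization of morphic vector fields.
\end{abstract}

\section{Introduction}

The Lie algebroid $AG$ of a Poisson groupoid $G\gpd P$ carries a linear
Poisson structure, dual to the Lie algebroid structure which Weinstein
\cite{W} found on $A^*G$. In \cite{MX}, Mackenzie and Xu lifted certain
1-forms $\Phi$ on $G$, the star 1-forms, to 1-forms $\wt\Phi$ on $AG$. These
lifts and the pullbacks from $P$ generate $\Omega^1(AG)$, and the main
theorem of that paper \cite[7.5]{MX} computes all their brackets. Its other
principal result \cite[4.4]{MX} characterizes the linear vector fields on a
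Lie algebroid $A$ which are morphisms $A\to TA$. We prove both theorems here
in full, taking only definitions from \cite{MX}.

The original proof of the main theorem evaluates each bracket on lifted and
core vector fields. It therefore needs a calculus of star vector fields:
their existence, the brackets of their lifts, and a generation result
\cite[3.12--3.16]{MX}. It also needs the pairings between lifted forms and
fields \cite[5.4]{MX}, the description in \cite{MX94} of the Poisson tensor
of $AG$ by means of the Lie functor, and a further computation
\cite[7.6]{MX}. Later work on these brackets uses additional structure.
Mackenzie \cite{M} obtains relations of the same shape for the star and core
sections of an $\mathcal{LA}$-groupoid, and Chen, Lang and Liu
\cite[\S5]{CLL} treat multiplicative 1-forms on quasi-Poisson groupoids
through infinitesimally multiplicative forms.

Our proof uses none of this. In a chart in which $P$ is $\{y=0\}$, substitute
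$ty$ for $y$. The bracket of 1-forms is natural under this substitution, as
under any diffeomorphism. Dividing the resulting identity by $t^2$, $t$ or
$1$ and letting $t\to0$ gives the three equations of the theorem. All that
has to be checked is that the limits are the objects defined in \cite{MX},
and this takes two lemmas of a few lines each.

The rescaling itself is a familiar device, the local form of deformation to
the normal cone. That it linearizes a Poisson structure along a coisotropic
submanifold is well known, and is stated for Poisson groupoids in the
introduction of Smilde \cite{S}. Linear approximations of forms along a
submanifold are used by Meinrenken \cite[\S4.1]{Mei}, and Bursztyn, Cabrera
and Ortiz \cite[\S3]{BCO} identify the lift of a multiplicative form with a
restricted tangent lift. Our two lemmas are versions of these facts. What we
add is the observation, which we have not seen elsewhere, that together they
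prove the theorem with no further calculation.

We begin in \S\ref{sect:lvf} and \S\ref{sect:mvf} with vector fields. In
\cite{MX} the morphism condition is translated into a statement about
coisotropic submanifolds of $T(A^*)$. In Theorem~\ref{thm:morphic} we read
it off from one bracket relation, which is the classical remark that
$1-\epsilon D$, where $\epsilon^2=0$, preserves a bracket exactly when $D$ is
a derivation. For this theorem we claim only a streamlining of known methods.
Testing morphisms on linear and core sections is the technique of Bursztyn
and Cabrera \cite{BC}, Mehta \cite[\S4]{Meh} gives an account in terms of the
Lie algebroid differential, and the argument for flows is the usual one
(compare \cite[7.2]{JM}).

The remaining two sections contain the main theorem and can be read on their
own. In \S\ref{sect:flg} we express the lift of a 1-form as a limit. In
\S\ref{sect:fpg} we do the same for the Poisson structure of $AG$, and deduce
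Theorem~\ref{thm:main}. The proof applies to all 1-forms which pull back to
zero on $P$, a larger class than the star 1-forms.

\section{Linear vector fields}  \label{sect:lvf}

Consider a vector bundle $q\colon A\to M$ with dual $q_*\colon A^*\to M$.
Sections $\phi\in\Gamma A^*$ and $X\in\Gamma A$ define fibrewise linear
functions $\ell_\phi$ on $A$ and $\ell_X$ on $A^*$. In this section and the
next, $TA$ is regarded as a vector bundle over $TM$, with projection $T(q)$.

\begin{defi}
A vector field $\Xi$ on $A$ is {\em linear} over $x\in\mathcal{X}(M)$ if
$\Xi\colon A\to TA$ is a vector bundle morphism over $x\colon M\to TM$.
\end{defi}

Write $\cS(A)=\Gamma A\oplus\cinf(M)$. A linear vector field $(\Xi,x)$
determines an operator $D$ on $\cS(A)$, and a {\em dual vector field} $\Xi_*$
on $A^*$, by
\begin{gather*}
\langle\phi,DX\rangle=x\langle\phi,X\rangle-\Xi(\ell_\phi)\circ X,
\qquad Df=x(f),\\
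\Xi_*(\ell_X)=\ell_{DX},\qquad \Xi_*(f\circ q_*)=(Df)\circ q_*.
\end{gather*}
On $\Gamma A$ this is the operator $D_\Xi$ of \cite{MX}.

Each $u\in\cS(A)$ has two lifts $u^c,u^v\in\cS(TA)$. For a function $f$,
these are $df$, regarded as a function on $TM$, and the pullback of $f$ to
$TM$. For a section $X$ they are $T(X)$ and the core section, written
$\widehat X$ in \cite{MX}. In a local trivialization $A=U\times V$, so that
$TA=TU\times V\times V$, we have, for $z\in T_mU$,
\begin{equation}  \label{eq:local}
\begin{aligned}
X^c(z)&=(z,X(m),z(X)),&\qquad X^v(z)&=(z,0,X(m)),\\
\Xi(m,e)&=(x(m),e,B(m)e),& DX&=x(X)-BX,
\end{aligned}
\end{equation}
with $B\colon U\to\operatorname{End}(V)$ smooth. Define
$$
u^\natural=u^c-(Du)^v .
$$

\begin{pro}  \label{pro:lvf}
Let $(\Xi,x)$ be a linear vector field on $A$.
\begin{enumerate}
\item $X^\natural\circ x=\Xi\circ X$ and $f^\natural\circ x=0$, for
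$X\in\Gamma A$ and $f\in\cinf(M)$.
\item The flow $\sigma_t$ of $\Xi$ consists of local vector bundle
isomorphisms over the flow $s_t$ of $x$. With
$\sigma_t^*X=\sigma_{-t}\circ X\circ s_t$ and $\sigma_t^*f=f\circ s_t$, we
have $\frac{d}{dt}\sigma_t^*u=\sigma_t^*Du=D\sigma_t^*u$.
\end{enumerate}
\end{pro}

\begin{proof}
(i) is read off from (\ref{eq:local}) and $f^c\circ x=x(f)$. For (ii), the
integral curves of $\Xi$ over $s_t(m)$ are given locally by the linear
equation $\dot e=B(s_t(m))e$. So they exist as long as $s_t(m)$ does, and
depend linearly on the initial value. The same equation shows that the
derivative of $\sigma_t^*X$ at $t=0$ is $x(X)-BX=DX$, and that of
$\sigma_t^*f$ is $Df$. The group law gives both formulas for general $t$.
\end{proof}

\section{Vector fields on Lie algebroids}  \label{sect:mvf}

Now let $A$ be a Lie algebroid with anchor $a$. Extend its bracket
skew-symmetrically to $\cS(A)$ by $[X,f]=a(X)f$ and $[f,g]=0$. Under
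$X+f\mapsto\ell_X+f\circ q_*$, the space $\cS(A)$ becomes the space of
fibrewise affine functions on $A^*$. The {\em dual Poisson structure} on
$A^*$ is the one which induces this bracket on them.

The {\em tangent Lie algebroid} $TA\to TM$ of \cite[\S5]{MX94} is determined
by
\begin{equation}  \label{eq:TA}
[u^c,w^c]=[u,w]^c,\qquad [u^c,w^v]=[u,w]^v,\qquad [u^v,w^v]=0,
\end{equation}
for $u,w\in\cS(A)$. For two sections these are the defining brackets. For a
section and a function they say that the anchors of $X^c$ and $X^v$ are the
complete and vertical lifts of $a(X)$.

Let $F\colon A\to A'$ be a vector bundle morphism between Lie algebroids,
over $h\colon M\to M'$, and suppose that for each $X\in\Gamma A$ we are given
$X'\in\Gamma A'$ with $F\circ X=X'\circ h$. In this situation the definition
of a Lie algebroid morphism \cite[\S1]{HM} reads
\begin{equation}  \label{eq:morphism}
[X',K]\circ h=[X,K\circ h],\qquad [X',Y']\circ h=F\circ[X,Y],
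\end{equation}
for all $X,Y\in\Gamma A$ and $K\in\cinf(M')$. The first equation is the
anchor condition $a'\circ F=T(h)\circ a$.

\begin{thm}[{\cite[4.4]{MX}}]  \label{thm:morphic}
For a linear vector field $(\Xi,x)$ on a Lie algebroid $A$, these four
conditions are equivalent:
\begin{enumerate}
\item $\Xi$ is morphic, that is, a Lie algebroid morphism $A\to TA$ over $x$;
\item $\Xi_*$ is a Poisson vector field on $A^*$;
\item $D$ is a derivation of the bracket of $\Gamma A$;
\item the maps $\sigma_t$ are local Lie algebroid automorphisms over the
maps $s_t$.
\end{enumerate}
\end{thm}

\begin{proof}
For $u,w\in\cS(A)$ put $\Delta(u,w)=D[u,w]-[Du,w]-[u,Dw]$. This vanishes when
$u$ and $w$ are both functions. We show that each condition says that
$\Delta=0$.

(i) From (\ref{eq:TA}),
\begin{equation}  \label{eq:defect}
[u^\natural,w^\natural]=[u,w]^\natural+\Delta(u,w)^v .
\end{equation}
By Proposition~\ref{pro:lvf}(i) we may take $X'=X^\natural$ in
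(\ref{eq:morphism}). The first equation there need only be tested on $K=f^v$
and $K=f^\natural$, since the differentials of these functions span
$T^*(TM)$. For $K=f^v$ both sides are $[X,f]$. For $K=f^\natural$ it reads
$\Delta(X,f)=0$, by (\ref{eq:defect}). In the same way the second equation
reads $\Delta(X,Y)^v\circ x=0$, that is, $\Delta(X,Y)=0$.

(ii) On fibrewise affine functions $\Xi_*$ acts as $D$. So if $\pi$ is the
Poisson tensor of $A^*$, then $(L_{\Xi_*}\pi)(du,dw)=\Delta(u,w)$, and the
differentials $du$ span $T^*(A^*)$.

(iii) This condition is that $\Delta(X,Y)=0$ for all sections. The Leibniz
rules give $\Delta(X,fY)=f\Delta(X,Y)+\Delta(X,f)Y$, so it forces
$\Delta(X,f)=0$ as well. (In rank zero $X=0$ and there is nothing to prove.)

(iv) This condition is that $\sigma_t^*$ preserves the bracket of $\cS(A)$.
Equivalently, with $u_t=\sigma_{-t}^*u$ and $w_t=\sigma_{-t}^*w$, the value
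of $\sigma_t^*[u_t,w_t]$ at each $m\in M$ is constant on the interval where
$s_t(m)$ is defined. By Proposition~\ref{pro:lvf}(ii) the derivative of
$\sigma_t^*[u_t,w_t]$ is $\sigma_t^*\Delta(u_t,w_t)$, which at $t=0$ is
$\Delta(u,w)$.
\end{proof}

\section{Forms on Lie groupoids}  \label{sect:flg}

Consider a Lie groupoid $G\gpd P$ with source $\alpha$ and target $\beta$.
We regard $P$ as a submanifold of $G$ through the identity map
$1\colon P\to G$. The Lie algebroid $q\colon AG\to P$ is the restriction of
$\ker T(\alpha)$ to $P$. Since $TG|_P=TP\oplus AG$, the dual $A^*G$ is the
conormal bundle of $P$.

\begin{defi}
A 1-form $\Phi$ on $G$ is {\em conormal} if $1^*\Phi=0$, so that
$\phi=\Phi|_P$ is a section of $A^*G$. It is a {\em star 1-form} over $\phi$
if in addition
\begin{equation}  \label{eq:star}
\langle\Phi,T(L_g)(Y)\rangle=\langle\Phi,Y\rangle
\qquad\mbox{for all } g\in G,\ Y\in\ker T_{1_{\alpha g}}(\beta).
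\end{equation}
\end{defi}

These are the conditions $\Phi\circ1=\wt1\circ\phi$ and
$\wt\alpha\circ\Phi=\phi\circ\alpha$ of \cite[5.2]{MX}, with the identity and
source maps of $T^*G\gpd A^*G$ written out.

The lift of $\Phi$ is defined in \cite[\S5]{MX} as
$\wt\Phi=j'_G\circ A(\Phi)$. By the definition of $j'_G$, this means that for
$X\in AG$ and $W\in T_X(AG)\subseteq TTG$,
\begin{equation}  \label{eq:lift}
\langle\wt\Phi,W\rangle=\lla T(\Phi)(X),J(W)\rra .
\end{equation}
Here $J$ is the canonical involution of $TTG$, which exchanges the order of
two derivatives. The pairing $\lla\ ,\ \rra$ is the derivative of the usual
one: for curves $\theta_t$ in $T^*G$ and $u_t$ in $TG$ over the same curve in
$G$, it takes their velocities at $0$ to $\ddt\langle\theta_t,u_t\rangle$.
We use (\ref{eq:lift}) to define $\wt\Phi$ for every conormal $\Phi$.

Since $\alpha$ is a submersion and $1$ is a section of it, each point of $P$
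lies in a chart $(x^i,y^k)$ of $G$, with image $U\times\R^r$, in which
$\alpha(x,y)=x$ and $1_x=(x,0)$. Fix such a chart. Give the vector
$\sum\dot y^k\,\partial/\partial y^k$ at $(x,0)$ the coordinates
$(x,\dot y)$, and for $t\in\R$ define
$$
e_t\colon AG|_U\to G,\qquad e_t(x,\dot y)=(x,t\dot y).
$$
For $t\neq0$ this is a diffeomorphism onto the domain of the chart.
Further, $e_0=1\circ q$ and $\ddt e_t(X)=X$.

For tensor fields $\tau_t$ on $AG|_U$, defined for $t\ne0$, we write
$\tau_t\to\tau$ if setting $\tau_0=\tau$ makes the family smooth in
$(t,x,\dot y)$. By Taylor's formula, a smooth family with $\tau_0=0$
satisfies $t^{-1}\tau_t\to\ddt\tau_t$.

\begin{lem}  \label{lem:forms}
For every 1-form $\Phi$ on $G$ we have $e_t^*\Phi\to q^*1^*\Phi$. If $\Phi$
is conormal, then $t^{-1}e_t^*\Phi\to\wt\Phi$.
\end{lem}

\begin{proof}
The first statement holds because $e_0=1\circ q$. For the second, let
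$W\in T_X(AG)$ be the velocity at $s=0$ of a curve $X_s$ in $AG$. Then $W$ is
obtained by differentiating $e_t(X_s)$ first in $t$ and then in $s$.
Exchanging the order gives $J(W)=\ddt T(e_t)(W)$. Also
$T(\Phi)(X)=\ddt\Phi(e_t(X))$. So by (\ref{eq:lift}),
$$
\langle\wt\Phi,W\rangle=\ddt\langle\Phi(e_t(X)),T(e_t)(W)\rangle
=\ddt\langle e_t^*\Phi,W\rangle .
$$
Since $e_0^*\Phi=0$, the result follows.
\end{proof}

\section{Forms on Poisson groupoids}  \label{sect:fpg}

On a Poisson manifold with tensor $\pi$ we write $\{F,H\}=\pi(dF,dH)$ and
$\Phi^\#=\pi(\Phi,\cdot\,)$. The bracket of 1-forms is
\begin{equation}  \label{eq:koszul}
[\Phi,\Psi]=L_{\Phi^\#}\Psi-L_{\Psi^\#}\Phi-d(\pi(\Phi,\Psi)),
\end{equation}
so that $[dF,dH]=d\{F,H\}$.

From now on $(G,\pi)$ is a Poisson groupoid on base $P$. This means that the
graph $\Lambda=\{(g,h,gh)\}$ of the multiplication is coisotropic in
$G\times G\times\overline G$, where $\overline G$ carries $-\pi$. The
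statement of the main theorem presupposes the following two known facts (see
\cite{W} and \cite[\S1]{M}). For completeness we prove them at the end of the
section, independently of what comes between.

\begin{pro}  \label{pro:known}
\begin{enumerate}
\item $P$ is coisotropic in $G$.
\item The bracket of two star 1-forms is a star 1-form.
\end{enumerate}
\end{pro}

By (i), $\{F,H\}$ vanishes on $P$ whenever $F$ and $H$ do. The Lie algebroid
structure of $A^*G$ is defined \cite{W} by $a_*(\Phi|_P)=\Phi^\#|_P$ and
$[\Phi|_P,\Psi|_P]=[\Phi,\Psi]|_P$, for conormal $\Phi$ and $\Psi$. The
Poisson structure $\pi_{AG}$ on $AG$ is its dual:
\begin{equation}  \label{eq:dual}
\{\ell_\phi,\ell_\psi\}=\ell_{[\phi,\psi]},\qquad
\{\ell_\phi,f\circ q\}=a_*(\phi)(f)\circ q,\qquad
\{f\circ q,f'\circ q\}=0,
\end{equation}
for $\phi,\psi\in\Gamma A^*G$ and $f,f'\in\cinf(P)$. Here $\ell_\phi$ is
$\phi$ regarded as a function on $AG$.

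\begin{lem}  \label{lem:pi}
For $t\neq0$ put $\pi_t=t\,e_t^*\pi$. Then $\pi_t\to\pi_{AG}$.
\end{lem}

\begin{proof}
We have $x^i=x^i\circ e_t$ and $\dot y^k=t^{-1}y^k\circ e_t$, and
$\{y^k,y^l\}$ vanishes on $P$. So the brackets of the coordinates with
respect to $\pi_t$ are
\begin{alignat*}{2}
\{\dot y^k,\dot y^l\}_t&=t^{-1}\{y^k,y^l\}(x,t\dot y)
   &&\ \to\ \ell_{d\{y^k,y^l\}|_P},\\
\{\dot y^k,x^i\}_t&=\{y^k,x^i\}(x,t\dot y)
   &&\ \to\ \{y^k,x^i\}(x,0),\\
\{x^i,x^j\}_t&=t\,\{x^i,x^j\}(x,t\dot y)
   &&\ \to\ 0.
\end{alignat*}
Since $\dot y^k=\ell_{dy^k|_P}$, these limits are the brackets
(\ref{eq:dual}).
\end{proof}

For a star 1-form $\Phi$ and $\omega\in\Omega^1(P)$, Mackenzie and Xu define
$D_\Phi(\omega)\in\Omega^1(P)$ by requiring that $\beta^*D_\Phi(\omega)$ and
$[\Phi,\beta^*\omega]$ agree at the points of $P$. Since $\beta\circ1$ is the
identity, this gives
$$
D_\Phi(\omega)=1^*[\Phi,\beta^*\omega],
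$$
and we take this as the definition for every conormal $\Phi$.

\begin{thm}[{\cite[7.5]{MX}}]  \label{thm:main}
Suppose that $\Phi$ and $\Psi$ are star 1-forms on $G$, or more generally
conormal 1-forms, and that $\omega,\theta\in\Omega^1(P)$. Then on $AG$,
$$
[\wt\Phi,\wt\Psi]=\wt{[\Phi,\Psi]},\qquad
[\wt\Phi,q^*\omega]=q^*(D_\Phi(\omega)),\qquad
[q^*\theta,q^*\omega]=0 .
$$
\end{thm}

\begin{proof}
The open sets $AG|_U$ cover $AG$, so we may work in one of them. Let
$[\ ,\ ]_t$ be the bracket (\ref{eq:koszul}) for $\pi_t$. Formula
(\ref{eq:koszul}) is natural under diffeomorphisms and $\R$-linear in $\pi$.
Hence, for $t\neq0$ and any 1-forms $\mu,\nu$ on $G$,
$$
[e_t^*\mu,e_t^*\nu]_t=t\,e_t^*[\mu,\nu].
$$
In particular,
\begin{align*}
[t^{-1}e_t^*\Phi,\ t^{-1}e_t^*\Psi]_t&=t^{-1}e_t^*[\Phi,\Psi],\\
[t^{-1}e_t^*\Phi,\ e_t^*\beta^*\omega]_t&=e_t^*[\Phi,\beta^*\omega],\\
[e_t^*\beta^*\theta,\ e_t^*\beta^*\omega]_t
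   &=t\,e_t^*[\beta^*\theta,\beta^*\omega].
\end{align*}
Let $t\to0$. By Lemmas \ref{lem:forms} and \ref{lem:pi}, the tensor $\pi_t$
and all the forms on the left extend smoothly to $t=0$. So the left hand
sides tend to $[\wt\Phi,\wt\Psi]$, $[\wt\Phi,q^*\omega]$ and
$[q^*\theta,q^*\omega]$. The existence of the first limit forces
$e_0^*[\Phi,\Psi]=0$, so $[\Phi,\Psi]$ is conormal. By Lemma~\ref{lem:forms}
the right hand sides therefore tend to $\wt{[\Phi,\Psi]}$,
$q^*(D_\Phi(\omega))$ and $0$.
\end{proof}

\begin{ex}
Let $G$ be the pair groupoid $P\times\overline P$ of a Poisson manifold, with
$\beta$ the first projection. Then $AG$ is $TP$ with the tangent Poisson
structure. For $\omega\in\Omega^1(P)$, the star 1-form
$\Phi=\beta^*\omega-\alpha^*\omega$ lifts to the complete lift $\omega^c$,
and $D_\Phi(\theta)=[\omega,\theta]$. The theorem becomes the known relations
$[\omega^c,\theta^c]=[\omega,\theta]^c$,
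$[\omega^c,q^*\theta]=q^*[\omega,\theta]$ and $[q^*\theta,q^*\omega]=0$; see
\cite{GU} for this calculus.
\end{ex}

\begin{rmk}
The multiplication of $G$ enters the proof only through
Proposition~\ref{pro:known}(i). The theorem for conormal forms thus holds for
any Poisson manifold $G$ with a submersion $\alpha\colon G\to P$ and a
section of $\alpha$ with coisotropic image, $\beta$ being any retraction onto
$P$.
\end{rmk}

\begin{rmk}
In the course of their proof, Mackenzie and Xu record a formula for the
bracket of $A^*G$. Let $\Phi,\Psi$ be star 1-forms over $\phi,\psi$, and
write $\xi=\Phi^\#$, $\eta=\Psi^\#$. For $Z\in\Gamma AG$ with
right-invariant extension $\overrightarrow Z$, put
$D_\xi(Z)=[\xi,\overrightarrow Z]|_P$. The formula is
$$
\langle[\phi,\psi],Z\rangle
=a_*(\phi)\langle\psi,Z\rangle-a_*(\psi)\langle\phi,Z\rangle
+\langle\phi,D_\eta(Z)\rangle-\langle\psi,D_\xi(Z)\rangle
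-Z\langle\Psi,\xi\rangle .
$$
As they note, this is (\ref{eq:koszul}) paired with $\overrightarrow Z$ and
restricted to $P$. We did not need it above.
\end{rmk}

It remains to supply the proof which was postponed.

\begin{proof}[Proof of Proposition \ref{pro:known}]
Let $\Pi$ be the Poisson tensor of $G\times G\times\overline G$, and let
$\Lambda_0=\{(g,1_{\alpha g},g)\}\subseteq\Lambda$. The tangent space of
$\Lambda$ at $(g,1_{\alpha g},g)$ consists of the vectors
\begin{equation}  \label{eq:TLambda}
(u,\,T(1\circ\alpha)(u),\,u)+(0,\,Y,\,T(L_g)(Y)),\qquad
u\in T_gG,\quad Y\in\ker T_{1_{\alpha g}}(\beta).
\end{equation}
Those with $Y=0$ form the tangent space of $\Lambda_0$.

(i) For $\phi,\psi\in A_m^*G$, the covectors $(\phi,\phi,-\phi)$ and
$(\psi,\psi,-\psi)$ annihilate the vectors (\ref{eq:TLambda}) with $g=1_m$.
So $\Pi$ vanishes on this pair, and its value there is
$(1+1-1)\,\pi(\phi,\psi)$.

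(ii) By (\ref{eq:star}) and (\ref{eq:TLambda}), a 1-form $\Phi$ is a star
1-form if and only if $\Theta_\Phi=(\Phi,\Phi,-\Phi)$ annihilates $T\Lambda$
at the points of $\Lambda_0$. In that case
$\Theta_\Phi^\#=(\Phi^\#,\Phi^\#,\Phi^\#)$ is tangent to $\Lambda$ at those
points, by coisotropy. Its first and third components agree there, so $Y=0$
in (\ref{eq:TLambda}) and it is tangent to $\Lambda_0$.

Let $\Phi,\Psi$ be star 1-forms, and $Z$ a local vector field on
$G\times G\times G$ tangent to $\Lambda$. We have
$[\Theta_\Phi,\Theta_\Psi]=\Theta_{[\Phi,\Psi]}$, and expanding
(\ref{eq:koszul}) gives
$$
\langle\Theta_{[\Phi,\Psi]},Z\rangle
=\Theta_\Phi^\#\langle\Theta_\Psi,Z\rangle
-\Theta_\Psi^\#\langle\Theta_\Phi,Z\rangle
+(L_Z\Pi)(\Theta_\Phi,\Theta_\Psi).
$$
On $\Lambda_0$ the first two terms vanish, being derivatives along
$\Lambda_0$ of functions which are zero on it. The flow of $Z$ preserves
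$\Lambda$, so $L_Z\Pi$, like $\Pi$, vanishes on pairs of covectors conormal
to $\Lambda$. Hence the third term also vanishes on $\Lambda_0$, and
$[\Phi,\Psi]$ is a star 1-form.
\end{proof}

\end{document}
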